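\documentclass[12pt]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newtheorem*{examples*}{Examples}

\renewcommand{\P}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\HH}{\mathbb H}
\newcommand{\Bl}{\mathrm{Bl}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PSL}{PSL}

\title[Infinitely many real loci]{A compact complex manifold with infinitely many non-homeomorphic real loci}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a compact complex fivefold with infinitely many real structures whose real loci are pairwise non-homeomorphic. A modification yields a simply connected manifold with the same property. Neither manifold is K\"ahler.
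\end{abstract}

\maketitle

\section{Introduction}

Let \(X\) be a compact, connected complex manifold of dimension \(n\). A \emph{real structure} on \(X\) is an antiholomorphic involution \(\sigma\). Its fixed set \(X^\sigma\), the \emph{real locus}, is either empty or a closed manifold of real dimension \(n\). A single \(X\) can have several different real loci, but all of them satisfy the Smith--Thom inequality
\begin{equation}
\label{smith}
\dim H_*(X^\sigma;\Z/2\Z) \leq \dim H_*(X;\Z/2\Z).
\end{equation}

\begin{examples*} \leavevmode
\begin{enumerate}
\item Every nonempty real locus of \(\P^n\) is diffeomorphic to \(\R\P^n\).
\item A real locus of a complex torus of dimension \(n\) is a disjoint union of at most \(2^n\) real tori.
\item If \(n \leq 2\), then \eqref{smith} leaves only finitely many possibilities for \(X^\sigma\) up to homeomorphism.
\end{enumerate}
\end{examples*}

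Many manifolds have only finitely many real structures up to conjugation by \(\Aut(X)\). This is so for varieties of general type, for minimal algebraic surfaces~\cite[Appendix D]{dik}, and for hyperk\"ahler manifolds~\cite{cf}. Lesieutre~\cite{les} found the first projective variety with infinitely many, and there are now examples among surfaces~\cite{do,dglowy}, including rational ones~\cite{doy}. For affine examples, see~\cite{dfm}.

In these projective examples, the real structures are distinguished by studying conjugacy in \(\Aut(X)\). This leaves open the topological form of the finiteness problem: do the real loci of a fixed compact complex manifold fall into finitely many homeomorphism types? A positive answer would follow from finiteness up to conjugation, and also from finiteness up to equivariant deformation. Kharlamov~\cite[\S 3.2]{kh} surveys these notions of finiteness in the K\"ahler setting, and Laszlo and Viterbo~\cite{lv} study the topology of real forms of projective manifolds of bounded degree. We show that for compact complex manifolds the answer is negative.

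\begin{theorem}
\label{main}
There is a compact complex manifold \(X\) of dimension five, with real structures \(\sigma_1,\sigma_2,\ldots\), such that \(H_3(X^{\sigma_k};\Z)\) contains an element of order \(k\) for every odd \(k\). The real loci \(X^{\sigma_k}\) have infinitely many homotopy types, and their components have infinitely many non-isomorphic fundamental groups.
\end{theorem}

In particular, \(X\) has infinitely many real structures up to conjugation by homeomorphisms, and hence also up to equivariant deformation. The inequality \eqref{smith} bounds the mod \(2\) and rational Betti numbers of a real locus. The theorem shows that there is no bound on its odd torsion, even one depending on the complex structure of \(X\).

The fundamental group of \(X\) is large and plays a visible role in the construction. It can nevertheless be removed, at the cost of raising the dimension.

\begin{theorem}
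\label{simplyconnected}
There is a simply connected compact complex manifold of dimension eleven which, for every odd \(k \geq 1\), has a real locus whose third integral homology group contains an element of order \(k\). In particular, its real loci have infinitely many homotopy types.
\end{theorem}

Products with projective spaces give manifolds with infinitely many homotopy types of real loci in every dimension \(n \geq 5\), and simply connected ones for \(n \geq 11\). None of these is K\"ahler (Remark~\ref{notkahler}). We do not settle the question for projective or K\"ahler manifolds, or in dimensions three and four.

The real structures are produced by a device used in~\cite{les} and~\cite{do}. Suppose that \(Y\) has an involution \(s\) and an automorphism \(u\), and that a submanifold \(Z\) is preserved by all the conjugates \(u^{-k}su^k\), though not by \(u\). Then these conjugates lift to \(\Bl_Z Y\), where they need no longer be conjugate. When \(s\) is antiholomorphic, the fixed set of the \(k\)th lift is the real blow-up of \(Y^s\) along the real part of \(u^k(Z)\). Our task is to make the topology of this blow-up depend on \(k\).

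We do this by taking \(Y\) to be a flat bundle of abelian surfaces over a compact quotient of \(\PSL_2(\C)\). Such quotients are standard non-K\"ahler manifolds (see~\cite{ghys}), as are flat bundles of tori (see~\cite{ueno}). Because the base is homogeneous, every monodromy transformation of a fiber extends to an automorphism of \(Y\). We choose the monodromy so that it is infinite on the whole base, but reduces to a single reflection over one component of the real locus. That reflection distinguishes a direction in the real fiber, and the real part of \(u^k(Z)\) winds \(k\) times in this direction.

The proof has three steps. We first build \(Y\) from the reflection group of a hyperbolic dodecahedron. Next we identify a component of \(Y^s\). Finally we blow up an elliptic curve and compute the resulting torsion. Throughout, \(R = \Z[\frac12]\).

\section*{Step 1: A torus bundle with many involutions}

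Let \(G^\pm\) be the isometry group of hyperbolic space \(\HH^3\), taken in the upper half-space model, and let \(G = \PSL_2(\C)\) be its identity component. Write \(\Pi\) for the hyperbolic plane lying over the real axis and \(s\) for the reflection in \(\Pi\). For \(g \in G\) we have \(sgs = \bar g\).

Let \(D \subset \HH^3\) be a compact regular dodecahedron with all dihedral angles equal to \(\pi/2\), and let \(W \subset G^\pm\) be generated by the reflections in its twelve faces. We use Poincar\'e's theorem on reflection groups~\cite[\S 7.1]{ratcliffe} in the following form. The group \(W\) is discrete, and the translates \(wD\), for \(w \in W\), cover \(\HH^3\) and have disjoint interiors. The defining relations of \(W\) say that each generator is an involution and that reflections in adjacent faces commute. The analogous statements hold for a right-angled pentagon in the hyperbolic plane. In particular, \(W^+ = W \cap G\) is a cocompact lattice in \(G\).

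Place \(D\) so that one face, the \emph{top} face, lies in \(\Pi\). Call its five neighbors the \emph{upper} faces, the opposite face the \emph{bottom} face, and the remaining five the \emph{lower} faces. The bottom face is adjacent only to the lower faces. The reflection in the top face is \(s\). Let \(a\) be the reflection in one upper face, \(b\) the reflection in the bottom face, and \(d\) the reflection in one lower face.

\begin{lemma}
\label{rho}
There is a homomorphism \(\rho : W \to \GL_2(\Z)\) with
\[
\rho(a) = \begin{pmatrix} 1 & 0 \\ 0 & -1 \end{pmatrix}, \quad
\rho(b) = \begin{pmatrix} 1 & 0 \\ 1 & -1 \end{pmatrix}, \quad
\rho(d) = \begin{pmatrix} -1 & 0 \\ 0 & -1 \end{pmatrix},
\]
which sends the other nine generators, including \(s\), to the identity. The element \(u = ba\) lies in \(W^+\), and \(\rho(u^k) = \left(\begin{smallmatrix} 1 & 0 \\ k & 1 \end{smallmatrix}\right)\).
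\end{lemma}

\begin{proof}
All twelve matrices square to the identity. The only two which fail to commute are \(\rho(a)\) and \(\rho(b)\), and the corresponding faces are not adjacent. So the relations of \(W\) are satisfied. The element \(u\) is a product of two reflections, and \(\rho(b)\rho(a) = \left(\begin{smallmatrix} 1 & 0 \\ 1 & 1 \end{smallmatrix}\right)\).
\end{proof}

Let \(\Lambda = \Z + \Z e^{2\pi i/3}\) and \(E = \C/\Lambda\). Complex conjugation descends to \(E\), and its fixed set is the single circle \(\R/\Z\). Indeed, \(z - \bar z\) lies in \(\Lambda\) exactly when the imaginary part of \(z\) lies in \(\frac{\sqrt3}{2}\Z\), which means that \(z \in \R + \Lambda\).

Put \(F = E \times E\), and let \(\kappa : F \to F\) be conjugation on both factors. Its fixed set is the torus \(T = \R^2/\Z^2\). The linear action of \(\GL_2(\Z)\) on \(F\) commutes with \(\kappa\), so we obtain an action of \(W\) on \(F\) by setting
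\[
w \cdot x = \begin{cases} \rho(w)x & \text{if } w \in W^+, \\ \rho(w)\kappa(x) & \text{if } w \notin W^+. \end{cases}
\]
Define
\[
Y = (G^\pm \times F)/W,
\]
where \(w\) acts by \((g,x) \mapsto (gw^{-1}, w \cdot x)\). Write \([g,x]\) for the class of \((g,x)\), so that \([gw,x] = [g,w \cdot x]\). The group \(G^\pm\) acts on \(Y\) by \(h[g,x] = [hg,x]\).

\begin{lemma}
\label{bundle}
The space \(Y\) is a compact, connected complex manifold of dimension five, and a holomorphic fiber bundle over \(G/W^+\) with fiber \(F\). Moreover:
\begin{enumerate}
\item Elements of \(G\) act holomorphically on \(Y\), and elements of \(G^\pm \setminus G\) act antiholomorphically.
\item The map \(\iota : F \to Y\) given by \(\iota(x) = [1,x]\) is an isomorphism onto a fiber, and \(w\,\iota(x) = \iota(w \cdot x)\) for every \(w \in W\).
\end{enumerate}
\end{lemma}

\begin{proof}
Every point of \(Y\) has a representative \((g,x)\) with \(g \in G\), and so \(Y = (G \times F)/W^+\). The action of \(W^+\) on \(G \times F\) is holomorphic. It is free, properly discontinuous and cocompact, because the action on the first factor has these properties and \(F\) is compact. This gives the complex structure and the bundle projection.

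Left multiplication by an element of \(G\) is holomorphic. If \(h \notin G\) and \(g \in G\), then
\[
h[g,x] = [hgs, s \cdot x] = [(hs)\bar g, \kappa(x)].
\]
Since \(hs \in G\), this map is antiholomorphic. Finally, \(w[1,x] = [w,x] = [1, w \cdot x]\), which proves (2).
\end{proof}

\section*{Step 2: A component of the real locus}

By Lemma~\ref{bundle}, the reflection \(s\) is a real structure on \(Y\). Let \(H \subset G^\pm\) be the group of isometries preserving each of the two half-spaces bounded by \(\Pi\). Its elements commute with \(s\), and restriction identifies \(H\) with the isometry group of \(\Pi\). Thus \(H\) is a three-dimensional real Lie group with two components. Put \(P = W \cap H\).

\begin{lemma}
\label{pentagon}
The group \(P\) is generated by the reflections in the five upper faces. Consequently \(P\) is cocompact in \(H\), and \(\rho(P) = \{1,\rho(a)\}\).
\end{lemma}

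\begin{proof}
Let \(P'\) be the group generated by these five reflections. The upper faces are perpendicular to \(\Pi\), so \(P' \subset P\). On \(\Pi\), the generators of \(P'\) act as the reflections in the sides of the top face \(Q\), which is a right-angled pentagon. The \(P'\)-translates of \(Q\) therefore tile \(\Pi\).

Given \(w \in P\), the pentagon \(wQ\) lies in \(\Pi\), so its interior meets the interior of \(pQ\) for some \(p \in P'\). The dodecahedra \(wD\) and \(pD\) lie on the same side of \(\Pi\), and hence both contain a small half-ball centered at a common interior point of these faces. Their interiors meet, and so \(w = p\).

Thus \(P = P'\). It is cocompact because \(Q\) is compact, and its image under \(\rho\) is given by Lemma~\ref{rho}.
\end{proof}

The subgroup \(P_0 = P \cap \ker \rho\) has index two in \(P\). Set
\[
M = H/P_0, \qquad N = (H \times T)/P.
\]
Here \(P\) acts on \(T\) through \(\rho\), since \(\kappa\) is trivial on \(T\). There is a double covering \(M \times T \to N\), with deck transformation
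\[
\delta(hP_0,x_1,x_2) = (haP_0,x_1,-x_2).
\]

\begin{lemma}
\label{component}
The inclusion \(H \times T \subset G^\pm \times F\) identifies \(N\) with a connected component of \(Y^s\). The manifold \(N\) is non-orientable, and \(M \times T \to N\) is its orientation cover.
\end{lemma}

\begin{proof}
Both \(P\) and \(P_0\) contain the reflection in an upper face other than that of \(a\), and so both meet the two components of \(H\). Hence \(H/P\) and \(M\) are quotients of the identity component of \(H\) by discrete subgroups. They are therefore connected and orientable, and they are compact by Lemma~\ref{pentagon}. Since \(H/P\) is orientable, the deck transformation of \(M \to H/P\) preserves orientation. It follows that \(\delta\) reverses the orientation of \(M \times T\), which gives the second assertion.

The induced map \(N \to Y\) is an immersion. It is also injective: if \([h,x] = [h',x']\) in \(Y\) with \(h,h' \in H\), then the element of \(W\) relating the two representatives is \((h')^{-1}h\), which lies in \(P\). For \(h \in H\) and \(x \in T\), we have
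\[
s[h,x] = [hs,x] = [h,\kappa(x)] = [h,x].
\]
So \(N\) is a closed, connected five-manifold embedded in the five-manifold \(Y^s\), and must be a component of it.
\end{proof}

\section*{Step 3: Real loci with unbounded torsion}

For each integer \(k \geq 0\), consider the elliptic curve
\[
Z_k = \{ \iota(z,kz) : z \in E \} \subset Y.
\]
Lemmas~\ref{rho} and~\ref{bundle} show that \(Z_k = u^k(Z_0)\), and that \(s\) preserves \(Z_k\). The fixed set of \(s\) on \(Z_k\) is the circle
\[
\gamma_k = \{ \iota(t,kt) : t \in \R/\Z \} \subset N.
\]
Let \(N_k\) be the real blow-up of \(N\) along \(\gamma_k\), in which \(\gamma_k\) is replaced by the projectivization of its normal bundle. It is a closed, connected five-manifold. The manifold of Theorem~\ref{main} is
\[
X = \Bl_{Z_0} Y.
\]

\begin{lemma}
\label{structures}
For every \(k \geq 1\), the element \(s_k = u^{-k}su^k\) induces a real structure \(\sigma_k\) on \(X\). The real locus \(X^{\sigma_k}\) has a component diffeomorphic to \(N_k\).
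\end{lemma}

\begin{proof}
The element \(s_k\) is an involution in \(W \setminus W^+\), and so acts on \(Y\) as a real structure. Since \(\rho(s) = 1\), we also have \(\rho(s_k) = 1\). By Lemma~\ref{bundle}(2), \(s_k\) acts on \(\iota(F)\) as \(\kappa\), whatever the value of \(k\). It therefore preserves \(Z_0\) and lifts to a real structure \(\sigma_k\) on \(X\).

The biholomorphism \(u^k : Y \to Y\) carries \(Z_0\) to \(Z_k\) and satisfies \(u^k s_k = s u^k\). It lifts to a biholomorphism \(X \to \Bl_{Z_k} Y\) which carries \(\sigma_k\) to the lift of \(s\).

For \(g \in G\) we have \(s[g,x] = [\bar g,\kappa(x)]\). Thus near each point of \(\gamma_k\) there are holomorphic coordinates in which \(s\) is complex conjugation and \(Z_k\) is a coordinate axis. In the standard charts of the blow-up, the lift of \(s\) is again complex conjugation. Its fixed set is therefore the real blow-up of \(Y^s\) along \(\gamma_k\), which has \(N_k\) as a component by Lemma~\ref{component}.
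\end{proof}

We will use two standard facts from topology~\cite[\S\S 3.3, 3.G, 3.H]{hatcher}. First, if \(q : B' \to B\) is a finite Galois covering, there is a transfer map \(\operatorname{tr} : H_*(B) \to H_*(B')\) such that \(q_* \circ \operatorname{tr}\) is multiplication by the degree and \(\operatorname{tr} \circ\, q_*\) is the sum of the deck transformations. When the degree is a power of \(2\), the transfer is injective with coefficients in \(R\).

Second, let \(B\) be a closed \(n\)-manifold and \(K \subset B\) a closed submanifold. Write \(R^{\mathrm{or}}\) for the orientation local system of \(B\) with fiber \(R\). Poincar\'e--Lefschetz duality gives
\[
H_j(B \setminus K;R) \cong H^{n-j}(B,K;R^{\mathrm{or}}).
\]
Because \(2\) is invertible in \(R\), cohomology with coefficients in \(R^{\mathrm{or}}\) is the anti-invariant part of the \(R\)-cohomology of the orientation cover.

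\begin{lemma}
\label{torsion}
If \(k \geq 1\) is odd, then \(H_3(N_k;\Z)\) contains an element of order \(k\).
\end{lemma}

\begin{proof}
The preimage of \(\gamma_k\) in \(M \times T\) consists of two circles exchanged by \(\delta\). One of them is
\[
\tilde\gamma_k = \{ (P_0,t,kt) : t \in \R/\Z \}.
\]
This circle has trivial normal bundle, and hence so does \(\gamma_k\).

We first compare \(N_k\) with \(N \setminus \gamma_k\). A closed tubular neighborhood of the exceptional hypersurface in \(N_k\) is the mapping cylinder of the double covering
\[
S^1 \times S^3 \to S^1 \times \R\P^3.
\]
This covering induces an isomorphism on homology with coefficients in \(R\). By excision, \(H_*(N_k, N \setminus \gamma_k;R) = 0\). Together with duality, this gives
\begin{equation}
\label{duality}
H_3(N_k;R) \cong H_3(N \setminus \gamma_k;R) \cong H^2(N,\gamma_k;R^{\mathrm{or}}).
\end{equation}

Now consider the exact sequence of the pair:
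\begin{equation}
\label{pair}
H^1(N;R^{\mathrm{or}}) \xrightarrow{\;r\;} H^1(\gamma_k;R^{\mathrm{or}}) \longrightarrow H^2(N,\gamma_k;R^{\mathrm{or}}).
\end{equation}
The middle term is isomorphic to \(H^1(\tilde\gamma_k;R) = R\). By Lemma~\ref{component}, the first term is the \(\delta\)-anti-invariant part of
\[
H^1(M \times T;R) = H^1(M;R) \oplus R\,dx_1 \oplus R\,dx_2.
\]
The involution \(\delta\) preserves the first summand, fixes \(dx_1\), and negates \(dx_2\). Hence
\[
H^1(N;R^{\mathrm{or}}) = H^1(M;R)^- \oplus R\,dx_2,
\]
where the superscript denotes the anti-invariant part. Classes from \(M\) vanish on \(\tilde\gamma_k\), which projects to a point of \(M\), while \(dx_2\) takes the value \(k\) on it. The image of \(r\) is therefore \(kR\).

By \eqref{duality} and \eqref{pair}, the group \(R/kR \cong \Z/k\Z\) embeds in \(H_3(N_k;R) = H_3(N_k;\Z) \otimes R\). The torsion subgroup of the latter is the odd torsion subgroup of \(H_3(N_k;\Z)\), and the lemma follows.
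\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
By Lemmas~\ref{structures} and~\ref{torsion}, \(H_3(X^{\sigma_k};\Z)\) contains an element of order \(k\) whenever \(k\) is odd. The homology of a closed manifold has finite torsion subgroup, so any one homotopy type occurs for only finitely many odd \(k\).

For the last assertion, let \(k\) be odd, and let \(\hat N_k\) be a connected orientable cover of \(N_k\) of degree at most two. By transfer, \(H_3(\hat N_k;\Z)\) contains an element of order \(k\). Poincar\'e duality and the universal coefficient theorem identify its torsion subgroup with that of \(H_1(\hat N_k;\Z)\). So \(\pi_1(N_k)\) has a subgroup of index at most two whose abelianization contains an element of order \(k\). A finitely generated group has only finitely many subgroups of index at most two, and each of them is finitely generated. Hence any one group is isomorphic to \(\pi_1(N_k)\) for only finitely many odd \(k\).
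\end{proof}

\section{A simply connected example}

Passing to a symmetric square replaces a fundamental group by its abelianization, as in Beauville's treatment of Hilbert schemes of points~\cite{beauville}. We apply this to \(X\), adding a factor of \(\P^1\) so that the singularities of the quotient stay away from the real locus. The generator \(d\) was given a nontrivial image in Lemma~\ref{rho} in order to make the abelianization finite.

\begin{lemma}
\label{homology}
The group \(H_1(X;\Z)\) is a finite \(2\)-group.
\end{lemma}

\begin{proof}
Blowing up a complex submanifold does not change the fundamental group, so we may work with \(Y\). The bundle of Lemma~\ref{bundle} gives an exact sequence
\[
H_1(F;\Z)_{W^+} \to H_1(Y;\Z) \to H_1(G/W^+;\Z) \to 0,
\]
whose first term is the group of coinvariants of the monodromy. The element \(sd \in W^+\) acts on \(F\) by \(-1\), so this term is finite and killed by \(2\).

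The fundamental group of \(G/W^+\) is the preimage of \(W^+\) in \(\SL_2(\C)\). Any two faces of \(D\) are joined by a chain of adjacent faces, so \(W^+\) is generated by the products of two reflections in adjacent faces. These products are involutions. Their lifts to \(\SL_2(\C)\) have order dividing \(4\) and generate the preimage. Thus \(H_1(G/W^+;\Z)\) is finite and killed by \(4\).
\end{proof}

Let \(\tau\) be the holomorphic involution of \(X \times X \times \P^1\) given by
\[
\tau(x,y,z) = (y,x,-1/z).
\]
Its fixed set is \(\Delta \times \{i,-i\}\), where \(\Delta\) is the diagonal. Let \(U\) be the blow-up along this set. Since \(\tau\) acts by \(-1\) on the normal bundle of its fixed set, its lift to \(U\) fixes exactly the points of the exceptional divisor, and is locally a reflection there. The quotient
\[
V = U/\langle \tau \rangle
\]
is therefore a compact complex manifold of dimension eleven.

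\begin{lemma}
\label{pione}
The group \(\pi_1(V)\) is a finite \(2\)-group.
\end{lemma}

\begin{proof}
Choose a base point \(p \in U\) lying over \((x_0,x_0,i)\), for some \(x_0 \in X\). Then \(\tau\) fixes \(p\), and acts on \(\pi_1(U,p) = \pi_1(X,x_0) \times \pi_1(X,x_0)\) by exchanging the factors.

The branch divisor of \(U \to V\) has real codimension two. A loop in \(V\) based at the image of \(p\) can therefore be deformed so that it meets this divisor only at its endpoints. It then lifts to a path in \(U\), and this path is closed because \(p\) is the only preimage of the base point. So \(\pi_1(U) \to \pi_1(V)\) is surjective.

This homomorphism is invariant under \(\tau\), and so the two factors of \(\pi_1(U)\) have the same image. As they commute with each other, \(\pi_1(V)\) is an abelian quotient of \(\pi_1(X)\). Now apply Lemma~\ref{homology}.
\end{proof}

\begin{lemma}
\label{realV}
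For each odd \(k \geq 1\), there is a real structure \(\sigma_k'\) on \(V\) and a component \(N_k'\) of its real locus such that \(H_3(N_k';\Z)\) contains an element of order \(k\).
\end{lemma}

\begin{proof}
The real structure \((x,y,z) \mapsto (\sigma_k(x),\sigma_k(y),\bar z)\) commutes with \(\tau\). It therefore lifts to \(U\) and descends to a real structure \(\sigma_k'\) on \(V\).

A point of \(U\) maps to a fixed point of \(\sigma_k'\) exactly when its conjugate is either the point itself or its image under \(\tau\). The second case does not occur, since \(\bar z = -1/z\) has no solution in \(\P^1\). In the first case \(z\) lies in \(\R\P^1\), so the point is not on the exceptional divisor. Hence
\[
V^{\sigma_k'} = (X^{\sigma_k} \times X^{\sigma_k} \times \R\P^1)/\langle \tau \rangle,
\]
where \(\tau\) acts freely. Identify \(N_k\) with a component of \(X^{\sigma_k}\) as in Lemma~\ref{structures}. We obtain a component \(N_k'\) of \(V^{\sigma_k'}\) and a double covering
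\[
q : N_k \times N_k \times \R\P^1 \to N_k'.
\]

Fix \(y_0 \in N_k\), and define \(j : N_k \to N_k \times N_k \times \R\P^1\) by \(j(x) = (x,y_0,0)\). If \(p_1\) is the first projection, then \(p_1 \circ j\) is the identity and \(p_1 \circ \tau \circ j\) is constant. So for \(\alpha \in H_3(N_k;\Z)\),
\[
(p_1)_* \operatorname{tr}(q_* j_* \alpha) = (p_1)_*(j_*\alpha + \tau_* j_* \alpha) = \alpha.
\]
Thus \(q_* j_*\) embeds \(H_3(N_k;\Z)\) in \(H_3(N_k';\Z)\), and Lemma~\ref{torsion} supplies the required element.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{simplyconnected}]
Let \(\tilde V \to V\) be the universal covering. By Lemma~\ref{pione}, its degree is a power of \(2\), and \(\tilde V\) is a simply connected compact complex manifold of dimension eleven.

Given an odd \(k\), let \(\tilde N_k\) be a component of the preimage of \(N_k'\), and choose a point \(p \in \tilde N_k\). There is a unique lift \(\tilde\sigma_k : \tilde V \to \tilde V\) of \(\sigma_k'\) which fixes \(p\). It is antiholomorphic, and its square is a deck transformation with a fixed point, so it is a real structure.

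The restriction of \(\tilde\sigma_k\) to \(\tilde N_k\) and the inclusion of \(\tilde N_k\) are lifts of the same map to \(V\), and they agree at \(p\). Hence \(\tilde\sigma_k\) fixes \(\tilde N_k\) pointwise. Since the real locus of \(\tilde\sigma_k\) maps into that of \(\sigma_k'\), the manifold \(\tilde N_k\) is one of its components.

The covering \(\tilde N_k \to N_k'\) is Galois, and its group is a subgroup of \(\pi_1(V)\). The transfer therefore embeds \(H_3(N_k';R)\) in \(H_3(\tilde N_k;R)\). By Lemma~\ref{realV}, \(H_3(\tilde N_k;\Z)\) contains an element of order \(k\). As in the proof of Theorem~\ref{main}, the real loci of the \(\tilde\sigma_k\) then have infinitely many homotopy types.
\end{proof}

\begin{remark}
\label{notkahler}
The right-invariant holomorphic \(1\)-forms on \(G\) descend to \(G/W^+\), and the nonzero ones are not closed, because \(\mathfrak{sl}_2(\C)\) is perfect. They pull back to non-closed holomorphic forms on \(X\) and on its finite covers, so none of these manifolds is K\"ahler. The map \(x \mapsto (x,x_0,0)\) embeds \(X\) in \(V\). Hence \(\tilde V\) contains a finite cover of \(X\), and is not K\"ahler either.

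Changing the base would not remove this obstruction. A K\"ahler class on the total space of the bundle would restrict to a monodromy-invariant K\"ahler class on \(F\). No such class exists, because \(\rho(u)\) preserves no positive definite Hermitian form on \(\C^2\).
\end{remark}

\end{document}
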